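\documentclass[12pt]{iopart}

\usepackage{iopams}
\newcommand{\eps}{\boldsymbol\epsilon}
\newcommand{\tp}{^{\rm T}}
\begin{document}

\title[Kerr-Newman uniqueness for complex metrics]{Constructive proof of the
Kerr-Newman uniqueness for complex metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The uniqueness theorem for the Kerr-Newman black holes, extreme case included,
is extended from real Lorentzian to complex-valued metrics and Maxwell fields.
An asymptotically flat, stationary and axisymmetric solution with an elliptic
orbit space and a connected horizon is either a Kerr-Newman solution with
complex parameters or a massless half-flat dipole. The dipole does occur, but
neither among Lorentzian metrics nor among the metrics on $\mathbb R^2\times S^2$
that are allowable in the sense of Kontsevich and Segal. The Ernst potentials
are constructed at every point from the monodromy of a linear problem. For any
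number of horizons they follow from a finite system of linear equations.
\end{abstract}

\vspace{2pc}

\section{Introduction}
For real Lorentzian metrics, black hole uniqueness is by now well understood.
The theorems for a connected non-degenerate horizon
\cite{carter71, robinson75, mazur82, bunting83, costa10} were extended to the
extreme Kerr-Newman case in \cite{ahmr10, cn10}, and Meinel \cite{meinel12}
obtained both cases together by constructing the Ernst potentials on the axis.
Very recently, Han, Khuri, Weinstein and Xiong \cite{hkwx1, hkwx2} showed, under
regularity assumptions on the reduced fields, that the Majumdar-Papapetrou
solutions are the only axisymmetric equilibria of several black holes. For
smooth non-degenerate vacuum black holes the assumption of axisymmetry has been
removed in \cite{hllz}.

The black holes which serve as saddle points of the gravitational path integral,
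however, are in general {\it complex} \cite{gh77, witten21}. They are usually
obtained by giving complex values to the Kerr-Newman parameters. None of the
above theorems says whether other saddles with the same symmetry and topology
exist. Divergence identities and maximum principles need a positive definite
target metric for the reduced equations, and this fails already for Riemannian
Einstein-Maxwell fields. Nor can one simply continue a Lorentzian theorem
analytically, since a smooth complex solution need not possess a real section.

The present paper solves this problem. We show that a complex, asymptotically
flat, stationary and axisymmetric black hole with a connected horizon and
elliptic reduced equations belongs to one of two explicit families. The first is
the complexified Kerr-Newman family. The second consists of massless
Gibbons-Hawking dipoles and contains smooth examples, so the literal extension of
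the uniqueness theorem is false. On $\mathbb R^2\times S^2$ the allowability
condition of Kontsevich and Segal \cite{ks21}, proposed for gravity by Witten
\cite{witten21}, eliminates the second family. The theorem of \cite{meinel12} is
the real Lorentzian special case. To our knowledge, no uniqueness theorem for
complex black holes has been given before.

The idea of integrating a linear problem along axis, horizon and infinity is
taken from \cite{varzugin97, nm03, meinel12}; it was applied to several horizons
in \cite{vc02, hennig20, lt20}. Our linear problem is a form of that of Hauser
and Ernst \cite{he80}. The description of its branch points by reflections
underlies Alekseev's monodromy transform \cite{alekseev07}, and the passage from
rational axis data to linear algebra is familiar from Sibgatullin's method
\cite{sib91}. For real Ricci-flat toric instantons, uniqueness and a description
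by rational data have been obtained in \cite{kl21, adn26, dmt26}. The new steps
here are a global count of the branch points when the Weyl coordinates are
complex, and a degree bound for two independent sets of Ernst potentials.

Section 2 contains the assumptions and the Linear Problem. In Section 3 its
monodromy is calculated and shown to determine the axis potentials. Section 4
gives the full solution for a connected horizon and ends with the precise
theorem. Several horizons are treated in Section 5, and Section 6 comments on the
scope of the results.

\section{Complex field equations and Linear Problem}
\subsection{Assumptions}
Let $\mathcal M$ be a connected real four-manifold, possibly with boundary. It
carries a smooth, complex-valued, non-degenerate metric $g$, a smooth complex
two-form $F$ and a volume form $\nu$, normalized such that $*^2=1$ on two-forms.
(Thus $\nu$ is imaginary for a Lorentzian metric.) The Einstein-Maxwell equations
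read
\begin{equation}\label{em}
\rmd F=\rmd{*F}=0\,,\quad R_{ij}=F_{ik}F_j{}^k-(*F)_{ik}(*F)_j{}^k\,.
\end{equation}
We make four assumptions.

\medskip\noindent
(A1) {\it Symmetry.} The group $\mathcal G=\mathbb R\times U(1)$ or
$U(1)\times U(1)$ acts on $\mathcal M$ and preserves $g$ and $F$. Every orbit
meets a surface $\Sigma\subset\mathcal M$ exactly once. This surface is
homeomorphic to a closed half-plane and is smooth, with $n$ corners on its
boundary. For its interior $\Sigma^\circ$, the action maps
$\mathcal G\times\Sigma^\circ$ diffeomorphically onto a dense open set
$\mathcal M^\circ$.

\medskip\noindent
(A2) {\it Asymptotic flatness.} Apart from the orbits through a compact part of
$\Sigma$, the manifold is the product of $\mathbb R$ or $U(1)$ with
$\{x\in\mathbb R^3:|x|>R_0\}$. There $\mathcal G$ acts by translations of the
first factor and by rotations about the $x^3$-axis, the latter generated by
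$\eta$. There is a complex linear combination $\xi$ of the generators of
$\mathcal G$ such that, in the frame $(\xi,\partial_1,\partial_2,\partial_3)$ and
for some $\kappa>0$,
\begin{equation}\label{af}
g_{ij}-\delta_{ij}={\mathcal O}(|x|^{-\kappa})\,,\quad
\partial_kg_{ij},\ F_{ij}={\mathcal O}(|x|^{-1-\kappa})\,.
\end{equation}

\noindent
(A3) {\it Ellipticity.} In $\mathcal M^\circ$ the metric induced on the orbits is
non-degenerate, and no real non-zero covector annihilating the orbits is null.

\medskip\noindent
(A4) {\it Axis and horizons.} The corners divide $\partial\Sigma$ into two
infinite arcs $\mathcal A^\pm$ (extending to $x^3\to\pm\infty$), on which
$\eta=0$, and $n-1$ finite arcs. To each finite arc belongs a non-trivial complex
linear combination $\chi$ of $\xi$ and $\eta$ with one of two properties. Either
$\chi$ vanishes on the arc (an axis or a ``bolt''). Or the arc lies in an
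invariant hypersurface with non-zero normal $\chi$ (a Killing horizon, degenerate
or not), and $g(\eta,\eta)\ne0$ between its end points.

\medskip
We speak of a {\it connected horizon} if $n=2$ and $\chi$ is not a multiple of
$\eta$. For a Lorentzian black hole, $\mathcal M$ is the exterior region together
with the future horizon, $\xi=-\rmi\,\partial/\partial t$, and (A3) states that
the orbits are timelike. For a thermal saddle, $\mathcal M=\mathbb R^2\times S^2$
with its standard torus action, and the horizon is the bolt $\{0\}\times S^2$.

A complex metric is {\it allowable} if at each point some real basis brings it to
the form ${\rm diag}(\lambda_j)$ with $\lambda_j\ne0$ and
$\sum_j|\arg\lambda_j|<\pi$. Its restriction to any real subspace is then
allowable too (Theorem 2.2 and Proposition 2.5 of \cite{ks21}). Since the
$\lambda_j^{-1}$ lie in an open half-plane, allowable metrics satisfy (A3).
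Riemannian metrics are allowable.

\subsection{Reduced equations}
We write $\xi_1=\xi$, $\xi_2=\eta$, use the same symbols for the dual one-forms,
and put
\begin{equation}
\fl G_{ab}=g(\xi_a,\xi_b)\,,\quad f=G_{11}\,,\quad \rho^2=\det{\bf G}\,,\quad
\eps=\left(\begin{array}{rc}0&1\\-1&0\end{array}\right).
\end{equation}
Let $\rho_0$, $\zeta_0$ be the cylindrical coordinates of $x$. On $\Sigma^\circ$
we take the root $\rho$ with $\rho/\rho_0\to1$ at infinity. It extends
continuously by zero to $\partial\Sigma$.

The circularity theorem \cite{carter73} rests on tensor identities only and holds
for complex fields. The scalars $F(\xi,\eta)$ and $(*F)(\xi,\eta)$ are constant
and vanish on the axis, and by (\ref{em}) the same then follows for
$(*\rmd\xi_b)(\xi,\eta)$. Hence, in $\mathcal M^\circ$,
\begin{equation}\label{line}
g=G_{ab}\vartheta^a\vartheta^b+q\,,\quad \rmd\vartheta^a=0\,,\quad
\nu=\rho\,\vartheta^1\wedge\vartheta^2\wedge\nu_q\,,
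\end{equation}
where $\vartheta^a=G^{ab}\xi_b$, and $q$ is a complex metric on $\Sigma^\circ$
with area form $\nu_q$ and Hodge operator $\star$. We fix the sign of $\nu$ by
$\star\rmd\rho_0\to\rmd\zeta_0$ at infinity.

To a two-form $\omega=\vartheta^a\wedge\alpha_a$ we assign the column $\alpha$ of
the one-forms $\alpha_a=\omega(\xi_a,\cdot)$ on $\Sigma^\circ$. The column of
$*\omega$ is $\rho^{-1}{\bf G}\eps\star\alpha$. Self-dual columns $\alpha$ and
anti-self-dual columns $\tilde\alpha$ therefore obey
\begin{equation}\label{sd}
{\bf G}\eps\,\alpha=-\rho\star\alpha\,,\quad
{\bf G}\eps\,\tilde\alpha=\rho\star\tilde\alpha\,,\quad
\tilde\alpha\tp\eps\wedge\alpha=0\,,
\end{equation}
the last relation being $\tilde\omega\wedge\omega=0$. Now define
\begin{equation}
B_a=(F+*F)(\xi_a,\cdot)\,,\quad
P_{ab}=-(\rmd\xi_b+*\rmd\xi_b)(\xi_a,\cdot)\,,
\end{equation}
and define $\tilde B_a$, $\tilde P_{ab}$ in the same way with $-*$ in place of
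$*$. These one-forms are smooth on all of $\mathcal M$, including axes, horizons
and their intersections. The columns $B$ and $\tilde B$ are closed. From
$\rmd\xi_b=\rmd G_{ab}\wedge\vartheta^a$ and ${\bf G}\eps{\bf G}=\rho^2\eps$ we get
\begin{equation}\label{P}
{\bf P}=\rmd{\bf G}+\rho\,\eps{\bf G}^{-1}\star\rmd{\bf G}\,,\quad
\tilde{\bf P}=2\,\rmd{\bf G}-{\bf P}\,.
\end{equation}
The Ricci components along the orbits satisfy
$\rmd(\rho\,{\bf G}^{-1}\star\rmd{\bf G})=-2\rho\,{\bf G}^{-1}(R_{ab})\,\nu_q$,
and (\ref{em}) gives $R_{ab}\,\nu_q=B_a\wedge\star\tilde B_b$. With (\ref{sd})
this becomes
\begin{equation}\label{dP}
\rmd{\bf P}=2B\wedge\tilde B\tp\,.
\end{equation}
The right-hand side is a symmetric matrix by (\ref{sd}). Thus there is a smooth
complex function $\zeta$ on $\Sigma$ with
\begin{equation}\label{zeta}
\fl P_{12}-P_{21}=2\,\rmd\zeta\,,\quad\mbox{and then}\quad
\rmd\zeta=\star\rmd\rho\,,\quad
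{\bf P}+\tilde{\bf P}\tp=2\,\rmd({\bf G}+\zeta\eps)\,.
\end{equation}
By (\ref{af}), $\rmd\zeta=\rmd\zeta_0+o(1)$ and $\zeta=\zeta_0+o(|x|)$.

Equations (\ref{dP}) and (\ref{af}) also allow us to introduce four smooth
potentials on $\Sigma$, all vanishing at infinity:
\begin{equation}\label{pot}
\fl \rmd\Phi=B_1\,,\quad \rmd\tilde\Phi=\tilde B_1\,,\quad
\rmd E=\case12P_{11}+\tilde\Phi\,\rmd\Phi\,,\quad
\rmd\tilde E=\case12\tilde P_{11}+\Phi\,\rmd\tilde\Phi\,.
\end{equation}
According to (\ref{P}),
\begin{eqnarray}
f=1+E+\tilde E-\Phi\tilde\Phi\,,\label{f}\\
f\,\rmd G_{12}-G_{12}\,\rmd f=
-\rho\star(\rmd E-\rmd\tilde E-\tilde\Phi\,\rmd\Phi+\Phi\,\rmd\tilde\Phi)\,.
\label{twist}
\end{eqnarray}
For real Lorentzian fields, $1+2E$ and $\Phi$ are the Ernst potentials
\cite{ernst68} (up to a constant phase of $\Phi$), and $\tilde E=\bar E$,
$\tilde\Phi=-\bar\Phi$. In general there is no such relation.

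\subsection{The Linear Problem}
Let $K$ be a complex spectral parameter and $k=K-\zeta$. The Linear Problem (LP)
for a column $y=(y^1,y^2)\tp$ and a scalar $s$ is
\begin{equation}\label{LP}
({\bf G}-k\eps)\,\rmd y+\case12{\bf P}y=Bs\,,\quad \rmd s=-\tilde B\tp y\,.
\end{equation}
It is regular at every point of $\Sigma$, boundary and corners included, at which
\begin{equation}\label{r}
\fl r^2\equiv\det({\bf G}-k\eps)=k^2+\rho^2=(K-Z_+)(K-Z_-)\,,\quad
Z_\pm=\zeta\pm\rmi\rho\,,
\end{equation}
is different from zero. In particular, zeros of $f$ are harmless. To verify
integrability, note that
\begin{equation}\label{LPs}
\eps\,\rmd y=(k+{\bf G}\eps)^{-1}(\case12{\bf P}y-Bs)
\end{equation}
is a self-dual column. By (\ref{dP}) and (\ref{zeta}), the exterior derivatives
of the two equations (\ref{LP}) reduce to $\tilde{\bf P}\tp\wedge\rmd y=0$ and
$\tilde B\tp\wedge\rmd y=0$. Both hold by (\ref{sd}).

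Reversing the signs of $\nu$, $\zeta$ and $K$ gives the dual LP
\begin{equation}\label{LPd}
({\bf G}+k\eps)\,\rmd\tilde y+\case12\tilde{\bf P}\tilde y=\tilde B\tilde s\,,
\quad \rmd\tilde s=-B\tp\tilde y\,.
\end{equation}
The last relation in (\ref{zeta}) implies that, for any two solutions,
\begin{equation}\label{pair}
\tilde y\tp({\bf G}-k\eps)y+\tilde ss={\rm constant}\,.
\end{equation}

\subsection{Branch points}\label{bp}
Since $\rho$ and $\zeta$ are complex, the number of zeros of (\ref{r}) on
$\Sigma$ is not evident. We have $\star\rmd Z_\pm=\pm\rmi\,\rmd Z_\pm$. The two
eigenbundles of $\star$ are null, so by (A3) they contain no real non-zero
covector. Each is therefore the bundle of $(1,0)$-forms of a complex structure on
$\Sigma^\circ$, cf.\ \cite{ks21}. The non-constant function $Z_+$ is holomorphic
for the first structure, and $Z_-$ for the second. The two structures induce
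opposite orientations near infinity, and hence everywhere.

The curve $\Gamma=\zeta(\partial\Sigma)$ is closed and nowhere dense in
$\mathbb C$. For $K\notin\Gamma$, the quotient $(Z_+-K)/(Z_--K)$ equals $1$ on
$\partial\Sigma$ and winds once around the origin along a large half circle.
Because of the opposite orientations, all zeros of numerator and denominator
contribute to this winding number with the same sign. Consequently,
{\it for each $K\notin\Gamma$ the function $r^2$ has exactly one zero $p_K$ on
$\Sigma$; it is simple and lies in $\Sigma^\circ$.}

As the maps $Z_\pm$ are open, it follows that they are injective on
$\Sigma^\circ$, so each is a global coordinate. Moreover, $Z_\pm(p)\notin\Gamma$
for $p\in\Sigma^\circ$. Otherwise, values taken near $p$ would be taken a second
time near a boundary point.

Suppose that $Z_+(p_K)=K$; the other case is analogous. Expand one-forms as
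$\alpha=\alpha_+\rmd Z_++\alpha_-\rmd Z_-$. For self-dual columns (\ref{sd}) says
${\bf G}\eps\,\alpha_\pm=\mp\rmi\rho\,\alpha_\pm$, and (\ref{LPs}) becomes
\begin{equation}
\rmd y=-\sum_\pm\frac{\eps\,(\frac12{\bf P}_\pm y-B_\pm s)}{K-Z_\pm}\,\rmd Z_\pm\,.
\end{equation}
In the coordinate $z=Z_+-K$, a $3\times3$ fundamental matrix ${\bf Y}$ of the LP
thus obeys
\begin{equation}
\rmd{\bf Y}=\left[-{\bf U}\,\rmd z/z+{\mathcal O}(1)\right]{\bf Y}
\end{equation}
with a constant matrix ${\bf U}$. Its trace is $1/2$ by (\ref{zeta}). Its rank is
one, because $B_+$ and the columns of ${\bf P}_+$ lie in one eigenline of
${\bf G}\eps$. So ${\bf U}$ is diagonalizable with eigenvalues $1/2,0,0$.

The matrix ${\bf C}=z^{\bf U}{\bf Y}$ satisfies
$\rmd{\bf C}={\mathcal O}(|z|^{-1/2})\,{\bf C}$ as long as $\arg z$ is bounded.
Integration along rays and circular arcs shows that ${\bf C}$ has an invertible
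limit ${\bf C}_0$ as $z\to0$, the same for all $\arg z$. One circuit around $p_K$
therefore multiplies ${\bf Y}$ from the right by
${\bf C}_0^{-1}\exp(-2\pi\rmi{\bf U})\,{\bf C}_0$. This is a {\it reflection},
i.e.\ a matrix conjugate to ${\rm diag}(-1,1,1)$. The same integration gives
\begin{equation}\label{growth}
{\bf Y}={\mathcal O}(|z|^{-1/2})\,,\quad {\bf Y}^{-1}={\mathcal O}(1)\,.
\end{equation}
These bounds are locally uniform in $K\notin\Gamma$ if the initial values depend
continuously on $K$.

\section{Integration along the boundary}
\subsection{Axis and horizons}\label{ah}
Consider one of the arcs of $\partial\Sigma$, with $\chi=\eta$ on
$\mathcal A^\pm$. There $g(\chi,\xi_a)=0$. We claim that $\omega(\chi,\cdot)$
vanishes along the arc when $\omega$ is one of the forms $F\pm*F$,
$\rmd\xi_b\pm*\rmd\xi_b$.

This is trivial if $\chi=0$. On a Killing horizon, $\omega(\chi,\cdot)$ defines a
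covector on the non-degenerate two-dimensional space $\chi^\perp/\chi$. It is
null, since $\omega_{ik}\omega_j{}^k$ is proportional to $g_{ij}$ for
(anti-)self-dual forms. It also annihilates the non-null vector $\eta$. Hence it
is zero on $\chi^\perp$, which contains the tangent of the arc.

The LP is covariant under constant unimodular changes of the basis $\xi_a$. In a
basis with $\xi_2=\chi$ we have, along the arc, $G_{a2}=0$,
$P_{2b}=B_2=\tilde B_2=0$ and $P_{12}=2\,\rmd\zeta$. For $K\notin\Gamma$,
(\ref{LP}) reduces to
\begin{equation}\label{arc}
\rmd y^1=0\,,\quad \rmd s=-\tilde B_1y^1\,,\quad
\rmd(ky^2)=\case12P_{11}y^1-B_1s\,.
\end{equation}
Thus $(y^1,ky^2,s)$ is transported by a matrix which does not depend on $K$. On a
degenerate horizon both $\chi\wedge\rmd\chi$ and $\chi\wedge*\rmd\chi$ vanish, so
$P_{12}=0$ along the arc and $\zeta$ is constant there. No separate treatment of
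this case is needed.

On $\mathcal A^\pm$ the general solution of (\ref{arc}) is
\begin{equation}\label{axis}
\left(\begin{array}{c}y^1\\ky^2\\s\end{array}\right)={\bf L}c\,,\quad
{\bf L}=\left(\begin{array}{ccc}1&0&0\\E&1&-\Phi\\-\tilde\Phi&0&1\end{array}\right),
\end{equation}
with a constant column $c=c_\pm$. From now on ${\bf Y}$ denotes the fundamental
matrix for which $(y^1,y^2,s)\tp={\bf Y}c_+$.

We also need the behaviour for large $K$. Since
$({\bf G}-k\eps)^{-1}=\eps/K+{\mathcal O}(K^{-2})$, the equations for
$(y^1,Ky^2,s)$ along {\it any} fixed compact path are holomorphic at $K=\infty$.
They reduce there to (\ref{arc}), in the basis $(\xi,\eta)$ and with $Ky^2$ in
place of $ky^2$. Consequently
\begin{equation}\label{large}
{\rm diag}(1,K,1)\,{\bf Y}={\bf L}+{\mathcal O}(K^{-1})\,,
\end{equation}
where ${\bf L}$ is evaluated at the end of the path.

Let $\zeta_1,\dots,\zeta_n$ be the values of $\zeta$ at the corners, counted from
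$\mathcal A^+$. They need not be distinct. Continuation along $\partial\Sigma$
gives $c_-={\bf T}(K)c_+$. Solving (\ref{axis}) for $y^2$ at the first corner
introduces the denominator $K-\zeta_1$. By (\ref{arc}), each finite arc
introduces one further denominator $K-\zeta_j$, which belongs to its end point.
Hence
\begin{equation}\label{Delta}
\Delta(K)\,{\bf T}(K)\,,\quad \Delta(K)\equiv\prod_{j=1}^n(K-\zeta_j)\,,
\end{equation}
is a polynomial matrix. Its degree is at most $n$, since ${\bf T}$ is bounded at
infinity by (\ref{large}).

\subsection{Closing the path}
Let $\mathcal C$ be the half circle $\rho_0=R\sin\theta$, $\zeta_0=R\cos\theta$.
On $\mathcal C$ we use the basis $(\xi,\eta/R)$. This replaces $y^2$ by $Ry^2$
and $k$ by $k/R$ in (\ref{LP}). By (\ref{af}), the coefficients of the resulting
ordinary differential equation in $\theta$ converge uniformly, as $R\to\infty$,
to their flat space values.\footnote{It is immaterial here that $\xi$ is complex.
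There are complex linear combinations $\tau$, $\varphi$ of the group coordinates
with $\xi=\partial_\tau$, $\eta=\partial_\varphi$, and the calculation in the
closed coframe $\rmd\tau,\rmd\varphi,\rmd\rho_0,\rmd\zeta_0$ is the same as for
real coordinates.} The limiting equations are $\rmd s=0$ and
\begin{equation}
\fl \left(\begin{array}{cc}1&\cos\theta\\-\cos\theta&\sin^2\theta\end{array}\right)
\rmd\left(\begin{array}{c}y^1\\Ry^2\end{array}\right)
+\left(\begin{array}{c}\rmd\cos\theta\\\sin\theta\,\rmd\sin\theta\end{array}\right)Ry^2=0\,.
\end{equation}
They are solved by $(y^1,Ry^2)=(1,0)$ and $(-\cos\theta,1)$. At the end points
$k/R\to-\cos\theta$ and ${\bf L}\to{\bf 1}$. So continuation along $\mathcal C$
fixes $c=(1,0,0)\tp$ and $(0,0,1)\tp$, and it reverses $(1,1,0)\tp$. By
integrability this holds exactly once $\mathcal C$ encloses $p_K$.

The closed path formed by $\partial\Sigma$ and $\mathcal C$ therefore changes
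${\bf Y}$ into ${\bf Y}{\bf M}$ with
\begin{equation}\label{M}
{\bf M}(K)=\left(\begin{array}{crc}1&-2&0\\0&-1&0\\0&0&1\end{array}\right){\bf T}(K)\,.
\end{equation}
This path surrounds $p_K$ once, so ${\bf M}$ is a reflection. Hence
$\Delta({\bf M}-{\bf 1})$ is a polynomial matrix of rank one, with trace
$-2\Delta$ and degree at most $n$. It factorizes as $\beta\,v\,e$, where
$\beta(K)$ is a polynomial, $v(K)$ is a polynomial column, $e(K)$ is a polynomial
row, and neither $v$ nor $e$ vanishes for any $K$. Put $N=\deg e$ and
$\tilde N=\deg v$. Then $\deg\beta+N+\tilde N\le n$, while the trace gives
$\beta\,ev=-2\Delta$. We conclude that
\begin{equation}\label{deg}
\fl {\bf M}={\bf 1}-\frac{2\,v\,e}{D}\,,\quad D\equiv ev\ \mbox{ divides }\Delta\,,
\quad \deg D=N+\tilde N\le n\,.
\end{equation}

\subsection{The potentials on the axis}
Fix $p\in\Sigma^\circ$. Let $\gamma$ be a path which starts on $\mathcal A^+$,
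beyond all points where $\zeta$ takes one of the values $\zeta_j$, and runs
through $\Sigma^\circ$ to $p$. We continue ${\bf Y}$ along $\gamma$, and likewise
the root $r$ with the initial value $\zeta-K$. The results ${\bf Y}(K)$ and
$r(K)$ are holomorphic outside the compact set $Z_+(\gamma)\cup Z_-(\gamma)$. By
Subsection \ref{bp}, this set contains none of the $\zeta_j$, and the $r(\zeta_j)$
are single-valued non-vanishing functions of $p$, asymptotic to $|x|$.

Let $u(K)$ be the second row of ${\bf Y}$. For $K\to\infty$ we have, by
(\ref{large}),
\begin{equation}\label{uinf}
Ku\to(E,\,1,\,-\Phi)\,,\quad r/K\to-1\,.
\end{equation}
The construction rests on the following property:
\begin{equation}\label{poly}
\fl r\,uv\ \mbox{ and }\ uc\ \mbox{ are polynomials in $K$ for every polynomial
column $c$ with }ec=0\,.
\end{equation}
Indeed, for $K\notin\Gamma$ a change of path either has no effect or replaces
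$(u,r)$ by $(u{\bf M},-r)$. Since ${\bf M}c=c$ and ${\bf M}v=-v$, the functions in
(\ref{poly}) do not depend on the path. By continuity this remains true for
$K\in\Gamma$. Every $K\ne Z_\pm(p)$ is avoided by $Z_\pm(\gamma)$ for a suitable
path. So the functions are single-valued and holomorphic except at the two points
$Z_\pm(p)$. These singularities are removable by (\ref{growth}), and
(\ref{uinf}) together with Liouville's theorem proves (\ref{poly}).

Now let $p$ approach a point of $\mathcal A^+$. The polynomials $uc$ have bounded
degree and converge, for $K\notin\Gamma$, to $(E,1,-\Phi)\,c(K)/(K-\zeta)$. The
limit must be a polynomial, so $(E,1,-\Phi)\,c(\zeta)=0$. The vector products of
$e$ with constant vectors are admissible columns $c$, and their values span the
kernel of $e(\zeta)$. Therefore $e(\zeta)$ is proportional to $(E,1,-\Phi)$.

The dual LP is treated in the same way. Its axis solutions are
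$(\tilde y^1,-k\tilde y^2,\tilde s)\tp=\tilde{\bf L}\tilde c$, where
$\tilde{\bf L}$ arises from ${\bf L}$ by exchanging the potentials with and
without tilde. Evaluated far out on $\mathcal A^+$, the constant (\ref{pair}) is
$\tilde c_1c_1-\tilde c_1c_2-\tilde c_2c_1+\tilde c_3c_3$. This pairing is
preserved by the monodromy. Hence the dual monodromy is the reflection given by a
row $\tilde e$ of degree $\tilde N$ and a column $\tilde v$, where
\begin{equation}\label{v}
v=(\tilde e_2,\ \tilde e_1+\tilde e_2,\ -\tilde e_3)\tp\,,\quad
\tilde v=(e_2,\ e_1+e_2,\ -e_3)\tp\,.
\end{equation}
Relations (\ref{uinf}) and (\ref{poly}) hold with tildes for the row $\tilde u$
defined by $-\tilde y^2=\tilde u\tilde c$. We arrive at
\begin{equation}\label{axpot}
\fl \mathcal A^+:\quad E=\frac{e_1(\zeta)}{e_2(\zeta)}\,,\quad
\Phi=-\frac{e_3(\zeta)}{e_2(\zeta)}\,,\quad
\tilde E=\frac{\tilde e_1(\zeta)}{\tilde e_2(\zeta)}\,,\quad
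\tilde\Phi=-\frac{\tilde e_3(\zeta)}{\tilde e_2(\zeta)}\,.
\end{equation}
Since the potentials vanish at infinity, $e_1$ and $e_3$ have lower degree than
$e_2$, and similarly for $\tilde e$. We normalize $e_2$ and $\tilde e_2$ to be
monic. Then
\begin{equation}\label{D}
D=(e_1+e_2)(\tilde e_1+\tilde e_2)-e_1\tilde e_1-e_3\tilde e_3
\end{equation}
is monic as well.

\section{Proof of uniqueness}
Let the horizon be connected. We choose the additive constant in $\zeta$ such
that $\zeta_1=-\zeta_2=l$. The number $l$ is complex, and it vanishes for a
degenerate horizon. By (\ref{deg}), either $N=\tilde N=1$ or one of the two
degrees is zero.

We denote by $\langle w\rangle$ the sum of the residues of $w(K)/D(K)$ at the
zeros of $D$. For a polynomial $w$ of degree less than $\deg D$, this is the
coefficient of $K^{\deg D-1}$.

\subsection{The case $N=\tilde N=1$}\label{gen}
Here $D=K^2-l^2$. Since (\ref{D}) must have no linear term, we can write
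\begin{equation}
\fl e=(-m,\ K+m-\rmi a,\ -Q)\,,\quad
\tilde e=(-\tilde m,\ K+\tilde m+\rmi a,\ \tilde Q)\,,\quad
l^2=m\tilde m-a^2-Q\tilde Q\,.
\end{equation}
As $e$ has no zero, $m$ and $Q$ do not both vanish.

We apply (\ref{poly}) and (\ref{uinf}) to three columns. The choice
$c=(Q,0,-m)\tp$ gives $Qu_1=mu_3$. Thus $u_1=-mw$ and $u_3=-Qw$ with a function
$w=h/K+{\mathcal O}(K^{-2})$, which is holomorphic wherever $u$ is, and
\begin{equation}
E=-mh\,,\quad \Phi=Qh\,.
\end{equation}
The choices $c=(e_2,m,0)\tp$ and $c=(0,Q,e_2)\tp$ show that $u_2-e_2w$ is
independent of $K$, hence equal to $-h$. So $u=we-(0,h,0)$. Finally, $r\,uv$ is a
polynomial, and $uv\to1+E$ at infinity. This means
\begin{equation}
r\,wD-h\,(K+\rmi a)\,r=(mh-1)K+{\rm constant}\,.
\end{equation}
Taking $\langle\,\cdot\,\rangle$ removes the unknown function $w$ and leaves
\begin{equation}\label{h}
h\,(X+m-\rmi a\mu)=1\,,\quad X\equiv\langle Kr\rangle\,,\quad
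\mu\equiv-\langle r\rangle\,.
\end{equation}
Explicitly,
\begin{equation}
X=\frac{r(-l)+r(l)}{2}\,,\quad \mu=\frac{r(-l)-r(l)}{2l}
\end{equation}
for $l\ne0$, and $X=r(0)$, $\mu=\zeta/r(0)$ for $l=0$. In both cases
\begin{equation}\label{BL}
\zeta=X\mu\,,\quad \rho^2=(X^2-l^2)(1-\mu^2)\,.
\end{equation}
The dual LP gives $\tilde E=-\tilde m\tilde h$ and
$\tilde\Phi=-\tilde Q\tilde h$ with $\tilde h\,(X+\tilde m+\rmi a\mu)=1$.

At large distances we insert these expressions into (\ref{twist}). With
$r_0=(\rho^2+\zeta^2)^{1/2}\sim|x|$ we find
\begin{equation}\label{nut}
\rmd(G_{12}/f)=(\tilde m-m)\,\rmd(\zeta/r_0)+{\mathcal O}(|x|^{-2})\,.
\end{equation}
Since $G_{12}$ vanishes at both ends of $\mathcal C$, we obtain
$m=\tilde m\equiv M$. With $\hat r=X+M$, the potentials on all of $\Sigma^\circ$
are
\begin{equation}\label{knpot}
\fl E=\frac{-M}{\hat r-\rmi a\mu}\,,\quad \Phi=\frac{Q}{\hat r-\rmi a\mu}\,,\quad
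\tilde E=\frac{-M}{\hat r+\rmi a\mu}\,,\quad
\tilde\Phi=\frac{-\tilde Q}{\hat r+\rmi a\mu}\,.
\end{equation}
By (\ref{h}) and its dual, the denominators have no zeros.

It remains to recover $g$ and $F$. Put $Q=q_{\rm m}-\rmi q_{\rm e}$,
$\tilde Q=q_{\rm m}+\rmi q_{\rm e}$, and define complex functions $t$, $\phi$
locally by $\rmd t=-\rmi\vartheta^1$, $\rmd\phi=\vartheta^2$. Consider the
Kerr-Newman fields
\begin{eqnarray}
\fl g'=-\frac SW\left[\rmd t-a(1-\mu^2)\rmd\phi\right]^2
+\frac{1-\mu^2}{W}\left[a\,\rmd t-(\hat r^2+a^2)\rmd\phi\right]^2
+W\left(\frac{\rmd\hat r^2}{S}+\frac{\rmd\mu^2}{1-\mu^2}\right),\label{kn1}\\
\fl F'=\rmd\left\{-\frac{q_{\rm e}\hat r}{W}\left[\rmd t-a(1-\mu^2)\rmd\phi\right]
+\frac{q_{\rm m}\mu}{W}\left[a\,\rmd t-(\hat r^2+a^2)\rmd\phi\right]\right\},
\label{kn2}
\end{eqnarray}
where
\begin{equation}\label{par}
\fl W=\hat r^2+a^2\mu^2\,,\quad S=(\hat r-M)^2-l^2\,,\quad
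l^2=M^2-a^2-q_{\rm e}^2-q_{\rm m}^2\,.
\end{equation}
They are smooth on $\mathcal M^\circ$, and $g'$ is non-degenerate, because $W$,
$\rho$ and $\rmd\rho\wedge\rmd\zeta$ do not vanish. For real parameters and
coordinates they are known to solve (\ref{em}) and to have the Weyl coordinates
(\ref{BL}) and the potentials (\ref{knpot}), see \cite{ernst68, es}. These
statements are algebraic identities and persist for complex values. So
$(g',F')$ and $(g,F)$ share $\vartheta^a$, $\rho$, $\zeta$, $\star$ and all four
potentials.

By (\ref{f}) we have $f'=f$. By (\ref{twist}), the difference
$\delta=G_{12}-G'_{12}$ obeys $f\,\rmd\delta=\delta\,\rmd f$, so $\delta/f$ is
locally constant where $f\ne0$. We must check that it cannot jump across the
zeros of $f$. Locally $f$ is a holomorphic function of $(\rho,\zeta)$, and
$\rmd\rho$, $\rmd\zeta$ form a coframe. The set where $f$ vanishes to infinite
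order is therefore open and closed, hence empty. Around any point we can thus
find a coordinate square in which some pure derivative of $f$ in each of the two
directions has no zero. On every coordinate line $f$ then has finitely many
zeros, all of finite order, and the smoothness of $\delta$ forces $\delta/f$ to
have the same value on both sides of each. Consequently $\delta/f$ has a single
value in the square, and so on $\Sigma^\circ$. This value is zero, since
$\delta\to0$ and $f\ne0$ on the distant part of $\mathcal A^+$.

The relations $fG_{22}=\rho^2+G_{12}^2$ and, from (\ref{sd}),
\begin{equation}\label{B2}
fB_2=G_{12}B_1-\rho\star B_1\,,\quad
f\tilde B_2=G_{12}\tilde B_1+\rho\star\tilde B_1
\end{equation}
now give ${\bf G}={\bf G}'$ and $F=F'$, since $f\ne0$ on a dense set. Finally,
$q$ is a multiple of $\rmd\rho^2+\rmd\zeta^2$. The trace-free part of the
Einstein equations on $\Sigma^\circ$ expresses the logarithmic differential of
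the factor through ${\bf G}$ and $F$ \cite{es}, and (\ref{af}) fixes the
constant. Hence $g=g'$.

\subsection{The case $\tilde N=0$}
This also covers $N=0$, which is its mirror image under a change of sign of $\nu$
and $x^3$. We have $\tilde e=(0,1,0)$, $v=(1,1,0)\tp$ and $D=e_1+e_2$. By the
dual form of (\ref{poly}), $\tilde u_1$ and $\tilde u_3$ are polynomials. They
vanish at infinity, hence identically, and so
\begin{equation}
\tilde E=\tilde\Phi=0\,,\quad f=1+E\,.
\end{equation}
The polynomial $r\,uv=r(u_1+u_2)$ is the constant $-f$. For $c=(e_2,-e_1,0)\tp$
and $c=(e_3,e_3,-D)\tp$, (\ref{poly}) shows that
\begin{equation}
-fe_2/r-Du_2\quad\mbox{and}\quad -fe_3/r-Du_3
\end{equation}
are polynomials of degree less than $N$. Their coefficients of $K^{N-1}$ are $E$
and $\Phi$. Taking $\langle\,\cdot\,\rangle$ and using $e_2=D-e_1$, we obtain
\begin{equation}\label{V}
fV=1\,,\quad V\equiv1-\langle e_1/r\rangle\,,\quad
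\Phi=-V^{-1}\langle e_3/r\rangle\,.
\end{equation}
Equation (\ref{nut}) holds again, where now $\tilde m=0$ and $-m$ is the
coefficient of $K^{N-1}$ in $e_1$. So this coefficient vanishes. On the other
hand, $f$ vanishes at the corners, where $\eta=0$ and $g(\chi,\xi)=0$. Hence
$e_1$ is not identically zero. This forces $N=2$, $D=K^2-l^2$ and $e_1=-b$ with a
constant $b\ne0$, i.e.
\begin{equation}\label{dip}
\fl V=1+\frac{b}{2l}\left(\frac1{r(l)}-\frac1{r(-l)}\right)\quad(l\ne0)\,,\qquad
V=1+\frac{b\,\zeta}{r(0)^3}\quad(l=0)\,.
\end{equation}
Since $\tilde B_1=\tilde P_{11}=0$ and $f\ne0$ on $\Sigma^\circ$, (\ref{sd}) shows
that $F$ and $\rmd\xi$ are self-dual. Thus $F$ is determined by $\Phi$ through
(\ref{B2}), and it has no stress tensor. From (\ref{twist}) and the vacuum
quadrature for $q$ we get the half-flat Gibbons-Hawking metric \cite{gh78}
\begin{equation}\label{gh}
\fl g=V^{-1}(\vartheta^1+A\vartheta^2)^2
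+V\left[\rmd\rho^2+\rmd\zeta^2+\rho^2(\vartheta^2)^2\right],\quad
\rmd A=\rho\star\rmd V\,,
\end{equation}
with $A=0$ on the distant axis. Its mass, defined by
$f=1-2M/r_0+{\mathcal O}(r_0^{-2})$, is zero.

This case really occurs. Let $\rho,\zeta,\phi$ be real cylindrical coordinates,
and take $l=1$, $b=2\lambda$ with $\lambda\notin\mathbb R$, $F=0$,
$\vartheta^2=\rmd\phi$ and $\vartheta^1=\lambda\,\rmd\psi$, where $\psi$ has
period $4\pi$. Then $g/\lambda$ is the Gibbons-Hawking metric with the potential
$\lambda^{-1}+1/r(1)-1/r(-1)$. For real $\lambda$ this potential would vanish on
a surface, but here its imaginary part is a non-zero constant. The usual
extension over centres of charge $\pm1$ only requires the remainder of the
potential to be smooth, so it applies unchanged. We obtain a smooth Ricci-flat
metric on $\mathbb R^2\times S^2$ which satisfies (A1)--(A4), with a bolt over
the segment between the centres. It is half-flat but not flat. It is therefore
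not a Kerr-Newman metric, since both Weyl spinors of a Ricci-flat member of that
family are non-zero unless $M=0$.

There are two important situations in which a self-dual $\rmd\xi$ is impossible.
First, let $g$ be real and Lorentzian. Then (\ref{af}) makes $\xi$ a constant
multiple of a real vector field. A self-dual $\rmd\xi$ would vanish, and $f$
would be constant, contrary to (\ref{dip}).

Secondly, let $\mathcal M=\mathbb R^2\times S^2$ with the standard torus action,
and let the metric induced on the bolt be allowable. Its area form $\nu_{\rm b}$
can then be chosen continuously with positive real part. Let $\chi_0$ generate
the rotations of $\mathbb R^2$. Along the bolt $\rmd\chi_0=2\nu_\perp$, where
$\nu_\perp$ is an area form of the normal plane, and
$\nu=\nu_\perp\wedge\nu_{\rm b}$ for a suitable orientation of $S^2$. At a pole
the bolt metric is a multiple of a Euclidean one, and allowability says that the
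factor has positive real part. Hence $\rmd\eta=2\nu_{\rm b}$ at one pole and
$\rmd\eta=-2\nu_{\rm b}$ at the other. Writing $\xi=\alpha_1\chi_0+\alpha_2\eta$,
we find
\begin{equation}
\rmd\xi=2(\alpha_1\nu_\perp\pm\alpha_2\nu_{\rm b})
\end{equation}
at the two poles. Since $\alpha_1\ne0$, these two forms are neither both
self-dual nor both anti-self-dual.

\subsection{The result}
We have proved the following.

\medskip\noindent
{\bf Theorem.} {\it Let $(g,F)$ be a smooth complex solution of the
Einstein-Maxwell equations which satisfies {\rm (A1)--(A4)} and has a connected
horizon, degenerate or not. Then, throughout $\mathcal M^\circ$, either
\begin{enumerate}
\item $(g,F)$ is the Kerr-Newman solution {\rm (\ref{kn1})--(\ref{par})}, with
complex parameters $M$, $a$, $q_{\rm e}$, $q_{\rm m}$ and complex-valued
coordinate functions; or
\item up to orientation, $g$ is the massless half-flat dipole
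{\rm (\ref{dip}), (\ref{gh})}, and $F$ is the self-dual field with the potential
{\rm (\ref{V})}, where $e_3$ is a polynomial of degree at most one.
\end{enumerate}
The second case occurs. It is excluded if the mass is non-zero, if $g$ is real
and Lorentzian, or if $\mathcal M=\mathbb R^2\times S^2$ with the standard torus
action and the metric induced on the bolt is allowable.}

\medskip
For an allowable metric on $\mathbb R^2\times S^2$, assumptions (A3) and (A4) are
automatic. Hence {\it every allowable Einstein-Maxwell solution on
$\mathbb R^2\times S^2$ which is invariant under the standard torus action and
asymptotically flat in the sense of {\rm (A2)} is a Kerr-Newman solution.} This
includes all Riemannian ones, with real or complex Maxwell field.

\section{Some remarks on several horizons}
In the class considered here, solutions with $n>2$ cannot be reduced to the
Majumdar-Papapetrou family. The Chen-Teo instanton \cite{ct11} and its charged
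version \cite{ad25} have $n=3$. Section 3, however, did not use $n=2$. For every
$n$ the axis potentials are the rational functions (\ref{axpot}) with
$N+\tilde N\le n$. Through (\ref{M}) they are fixed by finitely many constants:
the $\zeta_j$, the vectors $\chi$, and three integrals of (\ref{arc}) for each
arc. For real Lorentzian fields $N=\tilde N$, and this degree is at most the
number of horizons. That statement is due to Hennig \cite{hennig20} for horizons
represented by intervals of the axis; here degenerate horizons are included.

The potentials away from the axis can be constructed for every $n$ as well. The
columns of $D{\bf 1}-ve$ are annihilated by $e$. Hence, by (\ref{poly}),
\begin{equation}\label{ans}
u=\frac{\Pi+\sigma\,e/r}{D}
\end{equation}
with the polynomial row $\Pi=u(D{\bf 1}-ve)$ of degree less than $N+\tilde N$ and
the polynomial $\sigma=r\,uv$ of degree at most $\tilde N$. Their coefficients
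satisfy the conditions
\begin{equation}\label{lin}
\fl \Pi v=0\,,\quad u\ \mbox{ is regular at the zeros of }D\,,\quad
\lim_{K\to\infty}Ku_2=1\,.
\end{equation}
This is a finite linear system. Its coefficients are determined by $e$ and
$\tilde e$ and are rational in $\zeta$, $\rho^2$ and the $r(\zeta_j)$.

At every $p\in\Sigma^\circ$ the system has only one solution. Let $u'$ be any row
of the form (\ref{ans}), with the stated degrees, which satisfies (\ref{lin}).
The substitution $r\to-r$ turns $u'$ into $u'{\bf M}$. Therefore
$u'{\bf Y}^{-1}$ is independent of the path $\gamma$ and holomorphic for
$K\ne Z_\pm(p)$. By (\ref{growth}) it is ${\mathcal O}(|K-Z_\pm|^{-1/2})$ at
these two points, so it is entire. By (\ref{large}) it tends to $(0,1,0)$ at
infinity. Thus $u'=(0,1,0){\bf Y}=u$.

The same holds for the dual LP. We conclude that {\it for every complex solution
satisfying {\rm (A1)--(A4)}, the four potentials are algebraic functions of
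$\rho$ and $\zeta$, obtained from their rational axis values by solving
{\rm (\ref{lin})} and using {\rm (\ref{uinf})}.} They determine $g$ and $F$ as in
Subsection \ref{gen}.

\section{Discussion}
The uniqueness of the Kerr-Newman solution has been reduced to the inequality
$N+\tilde N\le2$, which involves neither a reality condition nor a positive
quantity. Reality or allowability is needed only to exclude the distributions
$(2,0)$ and $(0,2)$ of the degrees.

For Lorentzian black holes the conclusion is the known one, but several
assumptions of the constructive proof \cite{meinel12} have become unnecessary.
The global validity of Weyl coordinates, the multipole expansion and the
continuity of the solution of the LP at the poles of the horizon are now
consequences of (A1)--(A4). Non-rotating horizons are included, and no theorem on
the continuation of axis data is invoked.

The two Killing vectors and the ellipticity condition remain assumptions. We have
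not determined which of the complex Kerr-Newman saddles contribute to a given
path integral. Nor have we decided which of the finitely many constants of
Section 5 belong to smooth solutions when $n>2$. For real Lorentzian fields the
latter question is the subject of \cite{hkwx1, hkwx2}; for allowable metrics it
remains open.

\section*{References}
\begin{thebibliography}{99}
\bibitem{carter71} Carter B 1971 {\it Phys. Rev. Lett.} {\bf 26} 331
\bibitem{robinson75} Robinson D C 1975 {\it Phys. Rev. Lett.} {\bf 34} 905
\bibitem{mazur82} Mazur P O 1982 {\it J. Phys. A: Math. Gen.} {\bf 15} 3173
\bibitem{bunting83} Bunting G L 1983 PhD thesis, University of New England,
Armidale
\bibitem{costa10} Costa J L 2010 {\it Class. Quantum Grav.} {\bf 27} 035010
\bibitem{ahmr10} Amsel A J, Horowitz G T, Marolf D and Roberts M M 2010
{\it Phys. Rev.} D {\bf 81} 024033
\bibitem{cn10} Chru\'sciel P T and Nguyen L 2010 {\it Ann. Henri Poincar\'e}
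{\bf 11} 585
\bibitem{meinel12} Meinel R 2012 {\it Class. Quantum Grav.} {\bf 29} 035004
\bibitem{hkwx1} Han Q, Khuri M, Weinstein G and Xiong J 2026 Kerr black hole
uniqueness, arXiv:2608.23325
\bibitem{hkwx2} Han Q, Khuri M, Weinstein G and Xiong J 2026 Electrovacuum black
hole uniqueness, arXiv:2609.11140
\bibitem{hllz} Huang Y, Li J, Li J and Zhu X-P 2026 The uniqueness of smooth
stationary black holes, arXiv:2611.16853
\bibitem{gh77} Gibbons G W and Hawking S W 1977 {\it Phys. Rev.} D {\bf 15} 2752
\bibitem{witten21} Witten E 2021 A note on complex spacetime metrics,
arXiv:2111.06514
\bibitem{ks21} Kontsevich M and Segal G 2021 Wick rotation and the positivity of
energy in quantum field theory, arXiv:2105.10161
\bibitem{varzugin97} Varzugin G G 1997 {\it Theor. Math. Phys.} {\bf 111} 667
\bibitem{nm03} Neugebauer G and Meinel R 2003 {\it J. Math. Phys.} {\bf 44} 3407
\bibitem{vc02} Varzugin G G and Chistyakov A S 2001 Charged rotating black holes
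in equilibrium, arXiv:gr-qc/0112003
\bibitem{hennig20} Hennig J 2020 Axis potentials for stationary $n$-black-hole
configurations, arXiv:2009.03992
\bibitem{lt20} Lucietti J and Tomlinson F 2020 Moduli space of stationary vacuum
black holes from integrability, arXiv:2008.12761
\bibitem{he80} Hauser I and Ernst F J 1980 {\it J. Math. Phys.} {\bf 21} 1418
\bibitem{alekseev07} Alekseev G A 2007 Monodromy transform approach in the theory
of integrable reductions of Einstein's field equations and some applications,
arXiv:0710.2512
\bibitem{sib91} Sibgatullin N R 1991 {\it Oscillations and Waves in Strong
Gravitational and Electromagnetic Fields} (Berlin: Springer)
\bibitem{kl21} Kunduri H K and Lucietti J 2021 {\it Lett. Math. Phys.} {\bf 111}
133
\bibitem{adn26} Andersson L, Dahl M and Nilsson G 2026 On the Geroch conjecture
for toric gravitational instantons, arXiv:2610.41875
\bibitem{dmt26} Dunajski M, Mason L and Tod P 2026 The twistor construction of
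toric gravitational instantons, arXiv:2610.41867
\bibitem{carter73} Carter B 1973 in {\it Black Holes} ed C DeWitt and B S DeWitt
(New York: Gordon and Breach) p 57
\bibitem{ernst68} Ernst F J 1968 {\it Phys. Rev.} {\bf 168} 1415
\bibitem{es} Stephani H, Kramer D, MacCallum M, Hoenselaers C and Herlt E 2003
{\it Exact Solutions of Einstein's Field Equations} 2nd edn (Cambridge: Cambridge
University Press)
\bibitem{gh78} Gibbons G W and Hawking S W 1978 {\it Phys. Lett.} B {\bf 78} 430
\bibitem{ct11} Chen Y and Teo E 2011 A new AF gravitational instanton,
arXiv:1107.0763
\bibitem{ad25} Araneda B and Dunajski M 2025 {\it Phys. Rev. Lett.} {\bf 135}
241501
\end{thebibliography}

\end{document}
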